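# Cylinders of small area with unbounded twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doicu and Fuchs described long $\mathcal H$-holomorphic cylinders of small area in nondegenerate contact 3-manifolds, assuming that their conformal periods and co-periods are bounded. We remove this assumption, in all dimensions and for Morse–Bott forms: such a cylinder is exponentially close to a twisted cylinder over a single Reeb trajectory, uniformly in the twist. More generally we treat contact instantons of arbitrary charge $Q$. The conclusion holds if the center action is nonzero, or the dimension is three, or $|Q|\lambda<4\pi$, where $\lambda$ is the growth rate of the linearized Reeb flow. In every dimension at least five we give an example where it fails for all $|Q|\lambda\ge4\pi$.

## 1. Introduction

### Setting

Let $(M^{2n+1},\alpha)$ be a closed contact manifold with Reeb field $X$ and Reeb flow $\phi_\tau$. Let $\Pi:TM\to\xi=\ker\alpha$ be the projection along $X$, and let $J$ be a $d\alpha$-compatible complex structure on $\xi$. We use the metric $\alpha^2+d\alpha(\Pi\cdot,J\Pi\cdot)$. To subtract maps and take higher derivatives, we embed $M$ in a Euclidean space.

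Put $S^1=\mathbb R/\mathbb Z$ and $Z_R=[-R,R]\times S^1$, with coordinate $z=s+it$. Write
$$\ell=\ell(s)=R-|s|$$
for the distance to the boundary. For a smooth map $f:Z_R\to M$ write $f^*\alpha=p\,ds+q\,dt$. The map is a *contact instanton* if
$$\Pi f_t=J\Pi f_s,\qquad p_s+q_t=0 .$$
Its *area density*, *action* and *charge* are
$$\rho=|\Pi f_t|^2=q_s-p_t,\qquad A(s)=\int_{S^1}q\,dt,\qquad Q=\int_{S^1}p\,dt .$$
The charge is independent of $s$; its sign is opposite to that in [OW1]. The *area* is $\int f^*d\alpha=A(R)-A(-R)$, and the *twist* is $2RQ$. If $x$ is a Reeb trajectory with $x(T)=x(0)$, then $x(Qs+Tt)$ is an instanton of zero area.

An *$\mathcal H$-holomorphic cylinder* is a map $u=(a,f):Z_R\to\mathbb R\times M$ together with a harmonic 1-form $\gamma$, such that $f$ is an instanton and $q\,ds-p\,dt=da+\gamma$. We put
$$P=\int_{S^1}\gamma(\partial_t)\,dt=-Q,\qquad S=\int_{S^1}\gamma(\partial_s)\,dt .$$
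The energy of $u$ is its area plus $\sup_\varphi\int\varphi'(a)|\nabla a|^2$, where $\varphi:\mathbb R\to[0,1]$ runs over smooth nondecreasing functions.

Let $N_T=\operatorname{Fix}\phi_T$ and $\Sigma=\{T\in\mathbb R:N_T\neq\emptyset\}$. For a compact interval $I$, let $\hbar(I)$ be the infimum of the distances between distinct points of $\Sigma\cap I$, with $\inf\emptyset=\infty$.

### Previous results

Hofer, Wysocki and Zehnder [HWZ] described long cylinders of small area when $\gamma=0$. See [BEHWZ] for higher dimensions and Morse–Bott forms.

Doicu and Fuchs [DF1] take $\dim M=3$ and $\alpha$ nondegenerate, and assume:

- **A0.** The energy is at most $E_0$, and $\|\gamma\|_{L^2}^2\le B_0$.
- **A1.** $|df|\le B_1$ on boundary collars of fixed width.
- **A2.** The area is at most $\frac12\hbar([-E_1,E_1])$, where $E_1=E_0+2B_1$.
- **A3.** $PR$ and $SR$ are bounded.

Their two main theorems say that, as $R\to\infty$, a subsequence converges to two half-cylinders, joined by a finite Reeb segment or by a twisted cylinder over a closed orbit.

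Von Bergmann [vB, Lemma 3.7] gives an exponential estimate for nondegenerate stable Hamiltonian structures in any dimension, assuming bounded gradient and bounded twist. Both arguments replace $f$ by $\phi_{-Qs}\circ f$. They need bounded twist to keep the resulting almost complex structures in a compact set. The bound on $PR$ does not follow from the $L^2$ bound on $\gamma$; see [DF1, Appendix C] and [DF2].

For half-cylinders of finite area and bounded gradient, Oh and Wang [OW1] prove that *subsequences* of translates converge to maps $x(Qs+Tt)$. They prove exponential convergence when $Q=0$ and $T\ne0$, for nondegenerate and Morse–Bott forms [OW1, OW2]. When $Q\neq0$ the twist is infinite, and I know of no earlier result beyond subsequential convergence; see also [OS].

### Results

Call $T\in\Sigma$ *clean* if $N_T$ is a submanifold with $T_xN_T=\ker(d\phi_T(x)-\mathrm{id})$ for all $x\in N_T$. The value $0$ is always clean. If $\alpha$ is nondegenerate or Morse–Bott, every $T\in\Sigma$ is clean. Unlike [OW2], we require neither that $d\alpha|_{N_T}$ have constant rank nor that $J$ be adapted to $N_T$.

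Let $x\in N_T$. A section of $\xi$ along the loop $\phi_{Tt}(x)$ has the form $\eta(t)=d\phi_{Tt}\beta(t)$, where $\beta:[0,1]\to\xi_x$ satisfies $d\phi_T\beta(1)=\beta(0)$. The usual asymptotic operator
$$\mathbf A_x\eta=-J\,d\phi_{Tt}\,\beta'$$
is self-adjoint on $L^2$ with compact resolvent. Its eigenvalues vary continuously with $x$. For clean $T$, the dimension of its kernel is locally constant. Hence the infimum $\nu_T$, over $x\in N_T$, of the moduli of its nonzero eigenvalues is positive. Put
$$\mu_T=\min(2\pi,\nu_T),\qquad \lambda=\lim_{\tau\to\infty}\frac1\tau\log\max_M\|d\phi_\tau\| .$$
Note that $\mu_0=2\pi$. The limit exists by submultiplicativity. Since $d\phi_\tau$ is symplectic on $\xi$, the growth rate in negative time is also $\lambda$.

Fix a compact interval $I$ such that $\Sigma\cap I$ is nonempty and consists of clean values. This set is finite by Lemma 2. Fix finite constants $V,Q_0\ge 0$ and $E<\hbar(I)$. Let $\mathcal F$ be the class of instantons $f:Z_R\to M$, with any $R\geq1$, such that
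$$\int_{S^1}|q(\pm R,t)|\,dt\le V,\qquad A(\pm R)\in I,\qquad \int f^*d\alpha\le E,\qquad |Q|\le Q_0 .$$
The *center action* of $f$ is a point $T\in\Sigma\cap I$ nearest to the interval $[A(-R),A(R)]$. By (7) below, for large $R$ this is the center action of [HWZ, DF1], taken with its sign.

**Theorem A.** *Fix $T\in\Sigma\cap I$ and $0<\mu<\mu_T$. There are constants $h,C_0,C_1,\dots$ such that the following holds for every $f\in\mathcal F$ with center action $T$ and $R>h$.*

*(i) On $\{\ell\ge h\}$,*
$$|f_s-QX(f)|+|f_t-TX(f)|+\operatorname{dist}(f,N_T)\le C_0e^{-\mu\ell}.$$

*(ii) Suppose that at least one of the following holds:*
$$\text{(a) } T\ne0,\qquad\text{(b) } Q_0\lambda<4\pi,\qquad\text{(c) }\dim M=3 .$$
*Then there is a Reeb trajectory $x$ with $x(0)\in N_T$ such that, on $\{\ell\ge h\}$ and for all $k\geq0$,*
$$\big|\nabla^k\big(f(s,t)-x(Qs+Tt)\big)\big|\le C_ke^{-\mu\ell}.$$

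No bound on the twist is assumed. The constants may depend on $Q_0$, but the admissible rates $\mu$ do not.

**Corollary B ([DF1] without A3).** *Let $\alpha$ be nondegenerate or Morse–Bott, in any dimension. Fix $T\in\Sigma$ and $0<\mu<\mu_T$. There are $h$ and $C_k$ with the following property. For every $\mathcal H$-holomorphic cylinder satisfying A0–A2, with center action $T$ and $R>h$, there is a Reeb trajectory $x$ with $x(0)\in N_T$ and*
$$\Big|\nabla^k\Big(u(s,t)-\big(a(0,0)+(T-S)s,\ x(Tt-Ps)\big)\Big)\Big|\le C_ke^{-\mu\ell}\quad\text{on }\{\ell\ge h\}.$$
*Hypothesis A1 can also be dropped, if $E_1$ in A2 is replaced by a constant depending only on $E_0$ and $B_0$.*

Section 6 recovers the limits of [DF1] from this estimate and identifies the limits when A3 fails.

**Corollary C (punctures of any charge).** *Let $f:[0,\infty)\times S^1\to M$ be an instanton of finite area with $\liminf_{s\to\infty}\int|q(s,t)|\,dt<\infty$; the last condition holds if $df$ is bounded. Then $T=\lim_{s\to\infty} A(s)$ lies in $\Sigma$. Suppose that $T$ is clean, and that $T\neq0$, or $|Q|\lambda<4\pi$, or $\dim M=3$. Then for each $0<\mu<\mu_T$ there is a Reeb trajectory $x$ such that $f(s,t)-x(Qs+Tt)$ and all its derivatives are $O(e^{-\mu s})$.*

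**Theorem D (sharpness).** *For each $n\ge2$ there is a closed $(M^{2n+1},\alpha,J)$ with $\lambda=1$ and the following property. For every $|Q|\ge4\pi$ there is an instanton $f:[0,\infty)\times S^1\to M$ of charge $Q$, with bounded gradient, arbitrarily small area and $T=0$, such that for no Reeb trajectory $x$ does $\operatorname{dist}(f(s,0),x(\mathbb R))$ tend to $0$.*

### Method

We never untwist in the $s$-direction. The Cauchy kernel of the cylinder bounds $\int|q|\,dt$ on every circle, independently of $Q$. An isoperimetric inequality for single loops then gives exponential decay, in the manner familiar for holomorphic curves [MS, Chapter 4].

It remains to replace an approximate Reeb trajectory by a true one. In case (b) we compare the decay rate of the error with the expansion rate of the flow, as in the theory of asymptotic pseudotrajectories [BH]. In case (c) we combine positivity of intersections with a connectedness argument in the spirit of Ważewski's principle.

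Throughout, $C$ and $O(\cdot)$ denote bounds that depend only on the fixed data, and not on $f$ or $R$.

## 2. The Reeb component

The function $w=q+ip$ satisfies $(\partial_s+i\partial_t)w=\rho$. On $\mathbb R\times S^1$ this operator has the fundamental solution $G(z)=\frac12\coth\pi z$. For $\pm s>0$,
$$G=\pm\Big(\tfrac12+\sum_{k\ge1}e^{\mp2\pi kz}\Big),\qquad \operatorname{Re}G=\frac{\sinh2\pi s}{2(\cosh2\pi s-\cos2\pi t)} .$$
Thus $\int|\operatorname{Re}G(s,t)|\,dt=\frac12$ for $s\neq0$. The function $G_0=G-\frac12\operatorname{sgn}s$ has mean zero on these circles. It satisfies
$$|G_0(z)|\le Ce^{-2\pi|s|}(1+|z|^{-1}),$$
where $|z|$ is the distance to $0$ in the cylinder. We extend $\rho$ by zero outside $Z_R$.

**Lemma 1.** *Put $L=V+E$. If an instanton on $Z_R$, $R\geq 1$, has area at most $E$ and $\int|q(\pm R,t)|\,dt\le V$, then*
$$\int_{S^1}|q(s,t)|\,dt\le L\quad\text{for all }s,\tag{1}$$
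$$|w-A(s)-iQ|\le|G_0|*\rho+Ce^{-2\pi\ell}\quad\text{on }\{\ell\ge1\}.\tag{2}$$

*Proof.* The function $g=w-G*\rho$ is continuous on $Z_R$ and holomorphic in the interior. On each circle, $\operatorname{Re}(G*\rho)$ has $L^1$ norm at most $E/2$. So $\int|\operatorname{Re}g|\,dt\le V+E/2$ at $s=\pm R$. This integral is convex in $s$, because $|\operatorname{Re}g|$ is subharmonic. The same bound therefore holds for all $s$, which gives (1).

Write $g=\sum_{k\in\mathbb Z} c_ke^{2\pi kz}$. The $k$-th Fourier coefficient of $2\operatorname{Re}g$ is $c_ke^{2\pi ks}+\bar c_{-k}e^{-2\pi ks}$. It has modulus at most $2L$ at $s=\pm R$. Hence $|c_k|\le4Le^{-2\pi|k|R}$ for $k\ne0$, and $|g-c_0|\le Ce^{-2\pi\ell}$ for $\ell\ge1$. Subtracting circle averages from $w=G*\rho+g$ gives
$$w-A-iQ=G_0*\rho+(g-c_0),$$
which proves (2). ∎

## 3. An isoperimetric inequality

**Lemma 2.** *Every clean value is isolated in $\Sigma$. Moreover, given $L$, there are $C,\delta_0>0$ with the following property. Let $y:S^1\to M$ be a smooth loop with $\int|\alpha(y')|\,dt\le L$ and $\tau:=\int y^*\alpha\in I$. Put $\varepsilon=\|\Pi y'\|_{L^2}$, and let $T$ be a point of $\Sigma\cap I$ nearest to $\tau$. Then*
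$$|\tau-T|\le C\varepsilon^2,\qquad\max_t\operatorname{dist}(y(t),N_T)\le C\varepsilon.\tag{3}$$
*If also $\varepsilon\le\delta$ and $\max|\alpha(y')-T|\le\delta$ for some $\delta\le\delta_0$, then*
$$2\nu_T|\tau-T|\le(1+C\delta)\varepsilon^2.\tag{4}$$

*Proof.* **Almost periodic points.** Let $T$ be clean. The map $(x,\tau)\mapsto\phi_\tau(x)-x$ vanishes on $N_T\times\{T\}$. Its differential there is
$$(v,\sigma)\mapsto d\phi_Tv-v+\sigma X.$$
Applying $\alpha$ shows that $\sigma=0$ on the kernel. So the kernel is exactly $TN_T\times\{0\}$. Taylor's formula in the normal directions gives
$$\operatorname{dist}(x,N_T)+|\tau-T|\le C\operatorname{dist}(x,\phi_\tau x)\tag{5}$$
near $N_T\times\{T\}$.

If $x$ is outside a neighbourhood of $N_T$ and $\tau$ is close to $T$, then $\operatorname{dist}(x,\phi_\tau x)$ is bounded below. So (5) holds for all $x\in M$ and all $\tau$ near $T$. In particular $T$ is isolated in $\Sigma$.

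For $\tau\in I$ outside a neighbourhood of $\Sigma\cap I$, the distance $\operatorname{dist}(x,\phi_\tau x)$ is again bounded below. Hence (5) holds on all of $M\times I$, with $T$ a point of $\Sigma\cap I$ nearest to $\tau$.

**Proof of (3).** For $t\in[0,1]$ put
$$\theta(t)=\int_0^t\alpha(y'),\qquad c(t)=\phi_{-\theta(t)}(y(t)).$$
Then $|\theta|\le L$ and $c'=d\phi_{-\theta}\Pi y'$. Thus $c$ is tangent to $\xi$ and $\|c'\|_{L^2}\le C\varepsilon$. Also $\phi_\tau(c(1))=c(0)$. By (5) there is $x\in N_T$ with
$$\operatorname{dist}(c(1),x)+|\tau-T|\le C\varepsilon .$$
So $y(t)$ is within $C\varepsilon$ of $\phi_{\theta(t)}(x)\in N_T$. This is the second estimate in (3).

For the first estimate we may assume that $\varepsilon$ is small. Use normal coordinates centered at $x$, and let $\sigma$ be the straight segment from $x$ to $c(1)$. Form a closed curve $\Gamma$ from four pieces, in this order: $c$, the reverse of $\sigma$, the path $\phi_T\circ\sigma$, and the Reeb segment of duration $\tau-T$ from $\phi_T(c(1))$ to $c(0)$.

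Since $c^*\alpha=0$ and $\phi_T^*\alpha=\alpha$, we have $\int_\Gamma\alpha=\tau-T$. The curve passes through the origin and has length $O(\varepsilon)$. Stokes' theorem on the cone over $\Gamma$ gives
$$\tau-T=\tfrac12\oint d\alpha_x(\Gamma,\Gamma')+O(\varepsilon^3)=O(\varepsilon^2).$$
This proves (3).

**Proof of (4).** In the last integral, $\sigma$ contributes $0$ and $\phi_T\circ\sigma$ contributes $O(\varepsilon^3)$. The Reeb segment has length $O(\varepsilon^2)$, so it also contributes $O(\varepsilon^3)$. Therefore
$$2(\tau-T)=\int_0^1d\alpha_x(c,c')\,dt+O(\varepsilon^3),\qquad v:=d\phi_T(x)c(1)-c(0)=O(\varepsilon^2).$$
Put $\beta(t)=\Pi_x\big(c(t)+(1-t)v\big)$. Then $d\phi_T\beta(1)=\beta(0)$, so $\eta=d\phi_{Tt}\beta$ lies in the domain of $\mathbf A_x$. Moreover
$$\langle\eta,\mathbf A_x\eta\rangle=\int_0^1d\alpha_x(\beta,\beta')\,dt=2(\tau-T)+O(\varepsilon^3).$$
We have $\Pi y'=d\phi_{\theta(t)}(c(t))\,\Pi c'(t)$, where $|\theta(t)-Tt|\le\delta$ and $c=O(\varepsilon)$. Comparing this with $d\phi_{Tt}(x)\beta'(t)$ gives $\|\mathbf A_x\eta\|_{L^2}\le(1+C\delta)\varepsilon$. The spectral theorem gives $\nu_T|\langle\eta,\mathbf A_x\eta\rangle|\le\|\mathbf A_x\eta\|_{L^2}^2$, and (4) follows. ∎

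## 4. Proof of Theorem A(i)

We use two standard facts.

*Regularity.* A gradient bound for an instanton on a disc bounds all its derivatives on smaller discs. Indeed, on a disc $q\,ds-p\,dt=da$ for some function $a$. The map $(a,f)$ is then holomorphic for the $\mathbb R$-invariant extension of $J$ to $\mathbb R\times M$, and elliptic bootstrapping applies [MS, Appendix B.4].

*Interpolation.* For $k\geq0$ and $0<\vartheta<1$ there are $m$ and $C$ such that, on $[0,1]\times S^1$,
$$\|v\|_{C^k}\le C\|v\|_{L^2}^{\vartheta}\|v\|_{C^m}^{1-\vartheta}.$$

We also use the following implication. If $A'\ge2\kappa|A-T|$ on $[-b,b]$, then
$$|A(s)-T|\le|I|\,e^{-2\kappa(b-|s|)}\quad\text{on }[-b,b].\tag{6}$$
To see this, recall that $A$ is nondecreasing with values in $I$. Integrate the inequality forwards from $s$ if $A(s)\ge T$, and backwards otherwise.

**Step 1: the action decays.** The range of $A$ has length at most $E$, and $T$ is nearest to it. So every other point of $\Sigma\cap I$ is at distance at least $(\hbar(I)-E)/2$ from this range. Together with (1) and (3), this gives
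$$|A(s)-T|\le C\operatorname{dist}(A(s),\Sigma\cap I)\le C\|\Pi f_t(s,\cdot)\|_{L^2}^2=CA'(s).$$
By (6), there is a uniform $\kappa\in(0,2\pi)$ with
$$|A(s)-T|\le Ce^{-2\kappa\ell}.\tag{7}$$

**Step 2: there is $h_1\geq 1$ such that all derivatives of $f$ are uniformly bounded on $\{\ell\ge h_1\}$.** By regularity it suffices to bound $df$. If this fails, there are $f_j\in\mathcal F$ and points $z_j$ with $\ell(z_j)\to\infty$ and $|df_j(z_j)|\to\infty$.

Let $z_j'$ maximize $(\frac14-|z-z_j|)\,|df_j(z)|$ on $|z-z_j|\le\frac14$, and put $r_j=|df_j(z_j')|^{-1}$. Then $r_j\to0$. For large $j$ we have $|df_j|\le2/r_j$ on the disc $D(z_j',2r_j)$. So a subsequence of the maps $f_j(z_j'+r_jz)$ converges in $C^1$ on the closed unit disc to a map $f_\infty$ with $|df_\infty(0)|=1$.

Let $m_j$ be the area of $f_j$ on the band $|s-\operatorname{Re}z_j'|\le1$. By (7), $m_j\to0$, so $\Pi df_\infty=0$.

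Now integrate (2) over $D(z_j',r_j)$. The terms $A$, $Q$, $Ce^{-2\pi\ell}$ and the contribution of $\rho$ from outside the band are bounded. The integral of $|z-z'|^{-1}$ over a disc of radius $r_j$ is at most $Cr_j$, for every $z'$. Hence
$$r_j^{-1}\int_{D(z_j',r_j)}|w_j|\le C(r_j+m_j)\to0 .$$
The left side converges to the $L^1$ norm of $f_\infty^*\alpha$ on the unit disc. Thus $df_\infty=0$, a contradiction.

**Step 3: if (7) holds with some $\kappa<2\pi$, then for each $0<\kappa'<\kappa$,**
$$|\Pi df|+|w-T-iQ|\le Ce^{-\kappa'\ell}\quad\text{on }\{\ell\ge h_1+2\}.\tag{8}$$
By (7), the $L^2$ norm of $\Pi df$ on a band of unit width is $O(e^{-\kappa\ell})$. Step 2 and interpolation give $|\Pi df|\le Ce^{-\kappa'\ell}$ on $\{\ell\ge h_1+1\}$. In particular $\rho\le Ce^{-\kappa'\ell}$ there.

Insert this in (2). Since $\ell$ is 1-Lipschitz and $|G_0|e^{\kappa'|s|}$ is integrable, this region contributes $O(e^{-\kappa'\ell})$ to $|G_0|*\rho$. The remaining part of $\rho$ has mass at most $E$, and contributes $O(e^{-2\pi\ell})$ on $\{\ell\ge h_1+2\}$. Together with (7), this proves (8).

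**Step 4: the rate.** Choose $\kappa_1\in(\mu,\mu_T)$. By Steps 1 and 3, for any given $\delta$, the loops $f(s,\cdot)$ satisfy the hypotheses of (4) once $\ell(s)$ exceeds a uniform constant. Taking $\delta$ small, we get $A'\ge2\kappa_1|A-T|$ on $\{\ell\ge h_2\}$ for a uniform $h_2$.

By (6), estimate (7) holds with $\kappa=\kappa_1$. By Step 3, estimate (8) holds with $\kappa'=\mu$. This and the second estimate in (3) prove (i). ∎

## 5. Proof of Theorem A(ii)

Fix $\mu'\in(\mu,\mu_T)$. If $T=0$ and (b) holds, choose it so that also $2\mu'>Q_0\lambda$; this is possible because $\mu_0=2\pi$. Put $\varepsilon(s)=e^{-\mu'\ell(s)}$ and apply part (i) with rate $\mu'$. We work on $\{\ell\ge h\}$ and increase $h$ when necessary.

It suffices to find a trajectory $x$ with $x(0)\in N_T$ and
$$\operatorname{dist}(f(s,0),x(Qs))\le C\varepsilon(s).\tag{9}$$
Indeed, $f_t=TX(f)+O(\varepsilon)$, so Gronwall's inequality on $0\le t\le1$ gives $f-x(Qs+Tt)=O(\varepsilon)$. Both maps have bounded derivatives of every order. Interpolation then gives (ii) with rate $\mu$.

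For $\sigma$ between $0$ and $s$ we have
$$\varepsilon(\sigma)=\varepsilon(s)e^{-\mu'|s-\sigma|}.\tag{10}$$
For any $C^1$ curve $y$ in $M$, the length of the path $\sigma\mapsto\phi_{Q(s-\sigma)}(y(\sigma))$ gives the bound
$$\operatorname{dist}\big(y(s),\phi_{Qs}y(0)\big)\le\Big|\int_0^s\big|d\phi_{Q(s-\sigma)}\big(y'(\sigma)-QX(y(\sigma))\big)\big|\,d\sigma\Big|.\tag{11}$$

### Case (a): $T\ne0$

Let $y(s)$ be the nearest-point projection of $f(s,0)$ to $N_T$. By (i), $y(s)-f(s,0)=O(\varepsilon)$. Since $X$ is tangent to $N_T$, part (i) also gives $y'-QX(y)=O(\varepsilon)$, and this vector is tangent to $N_T$.

The flow on $N_T$ is periodic, so $d\phi_\tau|_{TN_T}$ is bounded uniformly in $\tau\in\mathbb R$. Now (10) and (11) give (9), with $x(0)=y(0)$.

### Case (b): $T=0$ and $Q_0\lambda<4\pi$

Averaging over $t$ makes the error quadratic. Extend $X$ and $J\Pi$ smoothly to the ambient Euclidean space, and put $m(s)=\int f(s,t)\,dt$. By (i), each of $f-m$, $f_t$ and $p-Q$ is $O(\varepsilon)$, and each has mean zero on circles.

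Expand the identity $f_s=pX(f)-(J\Pi)(f)f_t$ about $m$ and integrate in $t$. The linear terms vanish, so
$$m'=QX(m)+O(\varepsilon^2).$$
Let $\operatorname{pr}$ be the nearest-point projection to $M$, and put $y=\operatorname{pr}(m)$. The same expansion gives $m=\int\operatorname{pr}(f)\,dt=y+O(\varepsilon^2)$. Hence
$$y'=QX(y)+O(\varepsilon^2).$$

Choose $\lambda'>\lambda$ with $Q_0\lambda'<2\mu'$. Then $\|d\phi_\tau\|\le Ce^{\lambda'|\tau|}$. By (10) and (11),
$$\operatorname{dist}(y(s),\phi_{Qs}y(0))\le C\varepsilon(s)^2\int_0^\infty e^{(Q_0\lambda'-2\mu')r}\,dr\le C\varepsilon(s)^2.$$
Since $f(s,0)-y(s)=O(\varepsilon)$, this proves (9).

### Case (c): $T=0$ and $\dim M=3$

Here the flow may expand much faster than the error decays. We replace (11) by a topological argument.

**Lemma 3.** *Let $F:[-b,b]\times S^1\to\mathbb R^2$ be smooth, and suppose that at each point either $dF=0$ or $\det dF>0$. For each $\sigma\in[-b,b]$, let $K_\sigma\subset\mathbb R^2$ be a smoothly embedded closed disc containing $F(\{\sigma\}\times S^1)$. Then $\bigcap_\sigma K_\sigma\ne\emptyset$.*

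*Proof.* Let $S^+$ be the set of points $(\sigma,t)$ such that $F(\sigma,t)\in K_\tau$ for all $\tau\ge\sigma$. Define $S^-$ in the same way with $\tau\le\sigma$. The condition at $\tau=\sigma$ always holds and each $K_\tau$ is closed, so $S^\pm$ are closed. They are nonempty, since $S^\pm$ contains $\{\pm b\}\times S^1$.

It suffices to show that they cover the cylinder. They then intersect by connectedness, and the image of a common point lies in every $K_\tau$.

Suppose that $(\sigma,t)$ lies in neither set. Then there are $\tau_-<\sigma<\tau_+$ with
$$v:=F(\sigma,t)\notin K_{\tau_-}\cup K_{\tau_+}.$$
Choose a nonnegative 2-form $\chi$ on $\mathbb R^2$ that is positive near $v$ and vanishes on both discs. Put $Z'=[\tau_-,\tau_+]\times S^1$. The form $\chi$ is exact, and each boundary loop of $F|_{Z'}$ is contractible in a disc on which $\chi=0$. Stokes' theorem gives $\int_{Z'}F^*\chi=0$.

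The integrand is nonnegative. So $\det dF=0$, and hence $dF=0$, at all points of $Z'$ mapped near $v$. The nonempty set $F^{-1}(v)\cap Z'$ is therefore open and closed in $Z'$. Thus $F\equiv v$ on $Z'$, which contradicts $v\notin K_{\tau_+}$. ∎

Choose $Q_1>0$ with $Q_1\lambda<2\mu'$. The argument of case (b) covers $|Q|\le Q_1$, so assume $Q_1\le|Q|\le Q_0$.

**A tube.** Put $y(s)=f(s,0)$. Let $v(s)$ be a unit section of $\xi$ along $y$, parallel for a fixed Hermitian connection. For $\zeta\in\mathbb R^2$ define
$$\Phi(\sigma,\zeta)=\exp_{y(\sigma)}\big(\zeta_1v(\sigma)+\zeta_2Jv(\sigma)\big).$$
By Step 2 of Section 4, $\Phi$ is uniformly bounded in $C^2$ on $\{|\zeta|\le1\}$. Along $\zeta=0$, its differential sends the coordinate basis to $(QX+O(\varepsilon),\,v,\,Jv)$. Since $|Q|\ge Q_1$, this differential is uniformly invertible for large $h$.

So there is a uniform $r>0$ such that $\Phi$ is a local diffeomorphism on the tube $\{|\zeta|\le r\}$. For $\ell(\sigma)\geq h+1$, it has a uniformly $C^2$-bounded local inverse on a ball of uniform radius about $y(\sigma)$. We do not need $\Phi$ to be injective on the whole tube. On the tube,
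$$\Phi^*(QX)=(1,0)+O(|\zeta|+\varepsilon(\sigma)).\tag{12}$$
After decreasing $r$ and increasing $h$, we can write this vector field as $k\cdot(1,W)$, where $k\ge\frac12$ is a function.

**The cylinder in the tube.** For $\ell(s)\ge h+1$, lift $f(s,t)$ by the local inverse of $\Phi$ at $(s,0)$. Local inverses for nearby $s$ agree, so this defines a smooth map $\tilde f$. By (i), both $f_t$ and $f_s(s,t)-f_s(s,0)$ are $O(\varepsilon)$. Hence
$$\tilde f=(s,0)+O(\varepsilon),\qquad \tilde f_s=(1,0)+O(\varepsilon).$$
For large $h$ we may therefore replace the coordinate $s$ by the first component $\sigma$ of $\tilde f$, preserving orientation. Over $|\sigma|\le b:=R-h-2$ the lifted cylinder becomes
$$(\sigma,t)\mapsto(\sigma,g(\sigma,t)),\qquad|g(\sigma,t)|\le C_*\varepsilon(\sigma).$$
The constant $C_*$ does not grow when $h$ is increased, so we may assume $C_*\varepsilon<r/2$.

**Projection along the flow.** Multiply $W$ by a cutoff function that equals $1$ for $|\zeta|\le r/2$ and is supported in $|\zeta|<r$. Let $\Psi_\sigma:\mathbb R^2\to\mathbb R^2$ be the flow of this time-dependent field from time $0$ to time $\sigma$. Put
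$$F(\sigma,t)=\Psi_\sigma^{-1}(g(\sigma,t)),\qquad K_\sigma=\Psi_\sigma^{-1}\big(\{|\zeta|\le C_*\varepsilon(\sigma)\}\big).$$
On $\{|\zeta|<r/2\}$, the map $(\sigma,\zeta)\mapsto\Psi_\sigma^{-1}(\zeta)$ is a submersion whose kernel is the Reeb direction. It restricts to an isomorphism on each contact plane. This isomorphism preserves orientation at the origin, and hence everywhere.

So $dF$ is $\Pi df$ composed with orientation-preserving isomorphisms. The map $\Pi df$ is complex linear between complex lines, so it either vanishes or has positive determinant. Lemma 3 now gives a point $\zeta_0$ with
$$|\Psi_\sigma(\zeta_0)|\le C_*\varepsilon(\sigma)\quad\text{for all }|\sigma|\le b.$$

This solution stays where the cutoff equals $1$. Therefore $\Phi(\sigma,\Psi_\sigma\zeta_0)=x(\tau(\sigma))$ for a Reeb trajectory $x$ and a function $\tau$ with $\tau(0)=0$. By (12), $\tau'=Q/k=Q+O(\varepsilon)$. By (10), $\tau(\sigma)=Q\sigma+O(\varepsilon(\sigma))$. This proves (9) on $\{\ell\ge h+2\}$ and completes the proof of Theorem A. ∎

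## 6. The corollaries

### Proof of Corollary B

The function $\gamma(\partial_s)-i\gamma(\partial_t)=\sum c_ke^{2\pi kz}$ is holomorphic, with $c_0=S-iP$. By A0 and Parseval's identity, for $R\ge1$,
$$2R(P^2+S^2)\le B_0,\qquad |c_k|\le C|k|^{1/2}e^{-2\pi|k|R}\quad(k\ne0).$$
So $\gamma-S\,ds-P\,dt$ and all its derivatives are $O(e^{-2\pi\ell})$ on $\{\ell\ge1\}$.

Fix $Q_0>0$ with $Q_0\lambda<4\pi$. For large $R$ we have $|Q|=|P|\le Q_0$. By A1 and A2, the map $f$ lies in $\mathcal F$ with
$$V=B_1,\qquad I=[-B_1,B_1],\qquad E=\min\big(E_0,\tfrac12\hbar([-E_1,E_1])\big).$$
Theorem A(ii) gives the estimate for $f$. It also gives
$$da=q\,ds-p\,dt-\gamma=(T-S)\,ds+O(e^{-\mu\ell}),$$
with all derivatives. Integrating from $(0,0)$ gives the estimate for $a$.

To drop A1, it suffices to show that A0 alone bounds $\int|q|\,dt$ on the circles $s=\pm(R-1)$ by a constant $V=V(E_0,B_0)$. We can then apply Theorem A on $Z_{R-1}$ with $I=[-V,V]$.

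Consider the band $B=[R-2,R]\times S^1$; the other end is treated in the same way. Put
$$\psi(r)=\int_0^r(1+x^2)^{-1/3}dx.$$
Then $(\psi')^2$ is integrable and $|r|\le C(1+|\psi(r)|^3)$. Choose $m\in\mathbb R$ such that $\psi(a-m)$ has mean zero on $B$. The energy bound gives $\int_B|\nabla(\psi(a-m))|^2\le CE_0$. By the Sobolev–Poincaré inequality, $\psi(a-m)$ is bounded in $L^3(B)$. Hence $a-m$ is bounded in $L^1(B)$.

Since $\gamma$ is harmonic, $\Delta a=\rho$. Put
$$a_1=\big(\tfrac1{2\pi}\log|\sinh\pi z|\big)*(\rho 1_B).$$
Then $\|a_1\|_{L^1(B)}\le CE_0$. Also $\partial_sa_1=\operatorname{Re}G*(\rho1_B)$ has $L^1$ norm at most $E_0/2$ on each circle. The function $a-m-a_1$ is harmonic inside $B$ and bounded in $L^1(B)$, so its gradient is bounded on $s=R-1$. The form $\gamma$ is bounded there as well. Thus $q=a_s+\gamma(\partial_s)$ is bounded in $L^1$ on this circle. ∎

### Limits of sequences

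Let $u_j$ satisfy A0–A2 with $R_j\to\infty$. Then $P_j,S_j\to0$. Pass to a subsequence with constant center action $T$, and let $x_j$ be the trajectories given by Corollary B. After passing to a further subsequence, $x_j(\,\cdot\mp P_jR_j)$ converge to trajectories $x_\pm$.

By Corollary B, suitable $\mathbb R$-translates of $u_j(s\pm R_j,t)$ subconverge in $C^\infty_{\rm loc}$ on $\{\mp s>h\}$. The limits are half-cylinders exponentially asymptotic to $(Ts,x_\pm(Tt))$. The usual bubbling argument [BEHWZ] extends the convergence to $\{\mp s>0\}$, since a bubble would be a finite energy plane of area less than the minimal Reeb period.

On the necks $\{\ell\ge h_j\}$, for any $h_j\to\infty$, the distance from $u_j$ to its model tends to zero in every $C^k$ norm.

Under A3 we may assume $P_jR_j\to\tau$, $S_jR_j\to\sigma$ and $x_j\to x$. Then $x_\pm=x(\,\cdot\mp\tau)$. Rescale the necks to $[-\frac12,\frac12]\times S^1$, with $h_j/R_j\to0$. The rescaled maps $f_j$ converge uniformly to $x(Tt-2\tau s)$. The rescalings of $a_j-a_j(0,0)-Ts$ converge uniformly to $-2\sigma s$. These are the limits found in [DF1].

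Without A3 there are two cases.

- If $T\ne0$, then $x_+$ and $x_-$ parametrize the same closed orbit, also in the Morse–Bott case. Indeed, a subsequence of $P_jR_j$ converges modulo $T$.
- If $T=0$, then $(x_-(0),x_+(0))$ lies in the closure of the orbit relation $\{(y,\phi_\tau y):y\in M,\ \tau\in\mathbb R\}$. In particular, every continuous first integral of the Reeb flow takes the same value at the two ends.

Every pair $\lim(y_j,\phi_{\tau_j}y_j)$ in this closure occurs. Take $R_j=j(1+\tau_j^2)$, $P_j=-\tau_j/(2R_j)$, $\gamma_j=P_j\,dt$ and $u_j=(0,\phi_{-P_j(s+R_j)}y_j)$.

### Proof of Corollary C

By Lemma 1, $\int|q(s,t)|\,dt$ is bounded for $s\ge0$. Since the area is finite, there are $s_j\to\infty$ with $\|\Pi f_t(s_j,\cdot)\|_{L^2}\to0$. The path $c$ in the proof of Lemma 2 then gives points $y_j$ with $\operatorname{dist}(y_j,\phi_{A(s_j)}y_j)\to0$. Hence $T\in\Sigma$.

If $T$ is clean, choose a compact interval $I$ with $T$ in its interior and $\Sigma\cap I=\{T\}$. Choose $s_0$ with $A(s_0)\in I$. Apply Theorem A, with $Q_0=|Q|$, to the cylinders $[s_0,s_0+2j]\times S^1$. We obtain trajectories $x_j$ with
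$$\big|\nabla^k\big(f-x_j(Qs+Tt)\big)\big|\le C_ke^{-\mu(s-s_0)}\quad\text{for }s_0+h\le s\le s_0+j.$$
Pass to a subsequence for which $x_j(0)$ converges, and take the limit. ∎

## 7. Proof of Theorem D

We first construct an exponentially small perturbation of a planar flow with a solution that follows no single orbit. We then realize this solution by an instanton.

### A planar equation

On $\mathbb R^2$ with coordinates $(u,v)$ put
$$H=\sin u\sin v,\qquad Y_0=(\sin u\cos v,\,-\cos u\sin v),\qquad Y_1=(\cos u,\cos v).$$
The field $Y_0$ preserves $H$. Let $\square=[0,\pi]^2$. The quarter turn $(u,v)\mapsto(\pi-v,u)$ preserves $\square$, $H$, $Y_0$ and $Y_1$.

**Lemma 4.** *Let $\delta>0$, $0<\kappa\le1$ and $\epsilon(\tau)=\delta e^{-\kappa\tau}$. The equation*
$$c'=Y_0(c)-\epsilon(\tau)Y_1(c)$$
*has a solution $c:[0,\infty)\to\square$ with $H(c)\to0$ whose limit set is not contained in any one closed side of $\square$.*

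*Proof.* While a solution is in $\square$,
$$(H\circ c)'=-\epsilon\,(\cos^2u\sin v+\sin u\cos^2v)\in[-2\epsilon,0].$$
Let $U_1\subset\square$ be the set of initial points whose solution leaves $\square$. This set is relatively open. It contains $\partial\square$, because the velocity there points strictly outwards at all times.

Let $U_2$ be the set of initial points whose solution stays in $\square$ and has $\lim H>0$. It contains the center of $\square$, which is stationary. It is also open. Indeed, suppose $\lim H=H_\infty>0$, and choose $\tau_0$ with $\int_{\tau_0}^\infty2\epsilon<H_\infty/4$. Nearby solutions have $H>H_\infty/2$ on $[0,\tau_0]$, and hence $H>H_\infty/4$ for all time. In particular they never reach $\partial\square$.

Since $\square$ is connected, some initial point lies in neither set. Its solution $c=(u,v)$ stays in $\square$, hence in its interior, and $H(c)\to0$.

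Suppose that the limit set of $c$ lies in one side. By symmetry we may assume $v\to0$. For each $r\in(0,\pi/2)$ we then have $u'\ge\frac12\sin r$ whenever $u\in[r,\pi-r]$ and $\tau$ is large. So $u$ eventually stays in $[0,r)$ or in $(\pi-r,\pi]$. Thus $c$ converges to a corner, which by symmetry we may take to be $(0,0)$.

For large $\tau$ we have $u'\ge-\epsilon$. Since $u\to0$, this gives $0<u\le\epsilon/\kappa$. So $1-\cos u$ is integrable, and
$$\Lambda(\tau):=\exp\int_0^\tau\cos u\ \ge\ c_0e^\tau$$
for some $c_0>0$. The positive function $\eta=\tan(v/2)$ satisfies
$$\eta'=-\eta\cos u-\tfrac\epsilon2(1-\eta^2).$$
Hence, for large $\tau$,
$$(\Lambda\eta)'\le-\tfrac14\epsilon\Lambda\le-\tfrac14c_0\delta\,e^{(1-\kappa)\tau}\le-\tfrac14c_0\delta .$$
This forces $\eta$ to become negative, a contradiction. ∎

### The contact form

Give $\mathbb T^2\times\mathbb T^{2n-2}=\mathbb R^{2n}/(2\pi\mathbb Z)^{2n}$ the symplectic form $\omega=du\wedge dv+\omega_0$, where $\omega_0$ is the standard form of $\mathbb C^{n-1}$. The periods of $\omega$ lie in $4\pi^2\mathbb Z$. So there is a principal $\mathbb R/4\pi^2\mathbb Z$-bundle $M$ over this torus with a connection form $\alpha_0$ satisfying $d\alpha_0=\omega$. Let $X_0$ generate the circle action, and let a tilde denote horizontal lift. Put
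$$K=2-H,\qquad\alpha=\alpha_0/K,\qquad X=KX_0+\tilde Y_0 .$$
Since $\iota_{Y_0}\omega=-dK$, the field $X$ preserves both $\alpha_0$ and $K$. Also $\alpha(X)=1$. So $X$ is the Reeb field of $\alpha$.

The bundle projection identifies the linearized Reeb flow on $\xi$ with the linearized flow of $Y_0$ on the base. The symmetric part of $DY_0$ is $\cos u\cos v\cdot\operatorname{diag}(1,-1)$, which has norm at most $1$. At the fixed point $(0,0)$ we have $DY_0=\operatorname{diag}(1,-1)$. Hence $\lambda=1$.

Let $N\subset M$ be the preimage of $\mathbb T^2\times\{0\}$. It is a contact 3-manifold with form $\alpha_N=\alpha|_N$, contact structure $\xi_N$ and Reeb field $X_N=X|_N$.

Radial parallel transport identifies a neighbourhood of $N$ with $N\times\{\zeta\in\mathbb C^{n-1}:|\zeta|<\pi\}$. In these coordinates $\alpha_0=\alpha_0|_N+\beta$, where $\beta=\frac12\omega_0(\zeta,d\zeta)$. Substituting $\sqrt K\zeta$ for $\zeta$ multiplies $\beta$ by $K$. We thus obtain coordinates $N\times\{|\zeta|<1\}$ in which
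$$\alpha=\alpha_N+\beta,\qquad X=(X_N,0).$$
There we identify $\xi\cong TM/\mathbb RX$ with $\xi_N\oplus\mathbb C^{n-1}$. The form $d\alpha$ becomes $\Omega=d\alpha_N\oplus\omega_0$.

### The complex structure

Let $\chi(\zeta)$ be a cutoff function equal to $1$ on $\{|\zeta|\le\frac12\}$ and supported in $\{|\zeta|<1\}$. Put $e_1=(0,i\zeta)$ and $e_2=(\chi\tilde Y_1,0)$. Since $\Omega(e_1,e_2)=0$, the formula
$$\Theta(\eta)=\eta+\Omega(\eta,e_1)\,e_2+\Omega(\eta,e_2)\,e_1$$
defines a smooth symplectic automorphism of $\xi$. It extends by the identity to all of $M$.

Choose a compatible $J_0$ on $\xi$ that has the form $J_N\oplus i$ on $\{|\zeta|\le\frac12\}$. Then $J=\Theta J_0\Theta^{-1}$ is also compatible. For $|\zeta|\le\frac12$ we have $\Theta(0,\zeta)=(|\zeta|^2\tilde Y_1,\zeta)$ and $\Theta(0,i\zeta)=(0,i\zeta)$. Therefore
$$J\big(|\zeta|^2\tilde Y_1,\ \zeta\big)=(0,i\zeta).\tag{13}$$

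### The instanton

Fix $|Q|\ge4\pi$ and $\zeta_0$ with $0<|\zeta_0|\le\frac12$. Let $y:[0,\infty)\to N$ solve
$$y'=QX_N(y)-2\pi|\zeta_0|^2e^{-4\pi s}\,\tilde Y_1(y),$$
and put
$$f(s,t)=(y(s),\zeta),\qquad\zeta=\zeta_0e^{-2\pi(s+it)} .$$
Then
$$\Pi f_s=-2\pi(|\zeta|^2\tilde Y_1,\zeta),\qquad\Pi f_t=-2\pi(0,i\zeta),\qquad p=Q,\qquad q=-\pi|\zeta_0|^2e^{-4\pi s}.$$
By (13), $\Pi f_t=J\Pi f_s$, and clearly $p_s+q_t=0$. So $f$ is an instanton of charge $Q$, with bounded gradient, area $\pi|\zeta_0|^2$ and $T=0$.

In the time $\tau=|Q|s$, the projection $c$ of $f$ to $\mathbb T^2$ solves
$$c'=\operatorname{sgn}(Q)\,Y_0(c)-\delta e^{-\kappa\tau}Y_1(c),\qquad\kappa=\frac{4\pi}{|Q|}\le1,\qquad\delta=\frac{2\pi|\zeta_0|^2}{|Q|}.$$
Exchanging $u$ and $v$ reverses $Y_0$ and preserves $Y_1$, $H$ and $\square$. So for either sign of $Q$ we can choose $y(0)$ such that $c$ has the properties stated in Lemma 4.

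Suppose that $\operatorname{dist}(f(s,0),x(\mathbb R))\to0$ for a Reeb trajectory $x$. Then the limit set of $c$ lies in the closure of a single $Y_0$-orbit in $\mathbb T^2$. Since $H(c)\to0$, the function $H$ vanishes on that orbit. The orbits in $\{H=0\}$ are the vertices and the open edges of the grid $\{\sin u\sin v=0\}$. The closure of any one of them meets $\square$ in a subset of one closed side. This contradicts Lemma 4. ∎

Corollary C was deduced from Theorem A(ii) by a limit argument. So on this manifold the conclusion of Theorem A(ii) also fails for $T=0$ and every $Q_0\ge4\pi$.
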